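\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\title{On the linearization of the Heideman-Hogan recurrences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hone and Ward showed that the general solution of the Heideman-Hogan recurrence of order $2k+1$ obeys a linear recurrence of order $6k$, and they expressed its coefficient in terms of the initial values. We give a short proof of both parts of their theorem, without the determinants on which the earlier proofs rely. Multiplying two copies of the nonlinear recurrence leads directly to the conservation of a quantity found by Kamiya, Kanki, Mase and Tokihiro. One subtraction then gives the linear relation, and telescoping sums give its coefficient.
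\end{abstract}

\section{Introduction}

A recurrence $x_{n+N}\,x_n=F(x_{n+1},\ldots,x_{n+N-1})$, with $F$ a polynomial, calls for a division at every step. Nevertheless some recurrences of this type, of which those of Somos are the best known \cite{gale}, produce only integers when started from a string of ones. The usual explanation is the Laurent property: each term is a Laurent polynomial over $\Z$ in the initial values. General methods for establishing it come from cluster algebras and their extensions \cite{ach,fz,lp}. In certain cases there is a more elementary explanation, which is that the terms also obey a linear recurrence.

One such case is the family
\begin{equation}\label{hh}
x_{n+2k+1}\,x_n=x_{n+2k}\,x_{n+1}+a(x_{n+k}+x_{n+k+1}),
\end{equation}
where $k$ is a positive integer and $a$ is a parameter. Heideman and Hogan \cite{hh} found a linear recurrence for the solution with $a=x_0=\cdots=x_{2k}=1$. Hone and Ward \cite[Theorem 1.3]{hw} extended this to arbitrary initial values, and it is their theorem that we prove here.

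\begin{thm}\label{main}
Let $(x_n)_{n\in\Z}$ be the general solution of \eqref{hh}, or any other solution in non-zero elements of a field. Then
\begin{equation}\label{lin}
x_{n+6k}-K\,(x_{n+4k}-x_{n+2k})-x_n=0\qquad (n\in\Z),
\end{equation}
where the constant
\begin{equation}\label{K}
K=P^{(0)}+a\,P^{(1)}+a^2\,P^{(2)}
\end{equation}
is determined from the initial values by
\begin{align*}
P^{(0)}&=1+\frac{x_0}{x_{2k}}+\frac{x_{2k}}{x_0},\\
P^{(1)}&=\Big(1+\frac{x_{2k}}{x_0}\Big)\sum_{j=1}^k\frac{x_{j-1}+x_j}{x_{j+k-1}x_{j+k}}
+\Big(1+\frac{x_0}{x_{2k}}\Big)\sum_{j=1}^k\frac{x_{j+k-1}+x_{j+k}}{x_{j-1}x_j},\\
P^{(2)}&=\frac{1}{x_kx_{2k}}+\sum_{j=0}^{k-1}\frac{1}{x_j}\Big(\frac{1}{x_{j+k}}+\frac{1}{x_{j+k+1}}\Big)\\
&\qquad+\sum_{\ell=1}^{k-1}\sum_{m=1}^{\ell}
\frac{(x_\ell+x_{\ell+1})(x_{k+m-1}+x_{k+m})}{x_{k+\ell}\,x_{k+\ell+1}\,x_{m-1}\,x_m}.
\end{align*}
\end{thm}

We know of three earlier derivations of \eqref{lin}. Each begins by showing that a $3\times3$ determinant of iterates is periodic and non-zero. Dodgson condensation then makes a $4\times4$ determinant vanish, and a kernel vector gives a linear relation whose two middle coefficients have still to be identified. Hone and Ward \cite{hw} settle the matter by computing $2k$ iterates on each side of the initial data and checking the invariance of \eqref{K} at each order in $a$. Kamiya, Kanki, Mase and Tokihiro \cite{kkmt} work with a lattice equation that reduces to \eqref{hh}, and solve a linear system for the two coefficients. Hone and Pallister \cite[Section 3]{hp} relate the two coefficients by a further use of the non-vanishing determinant. The last two arguments apply to a larger family of recurrences, but they do not include the expansion \eqref{K}.

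The closest work to ours is \cite{kkmt}. Propositions 2.6 and 3.3 of that paper, in which $a=1$, express the coefficients of the linear relation by means of
\begin{equation}\label{J}
J_n=\frac{x_n\,x_{n+3k}+x_{n+k}\,x_{n+4k}+x_{n+2k}\,x_{n+5k}+a^2}{x_{n+2k}\,x_{n+3k}}.
\end{equation}
Thus the expression \eqref{J} and its invariance are due to those authors, who obtain them as a consequence of the linear relation, at the end of the determinant argument. Our contribution is a direct proof of this invariance in a few lines, which makes that whole argument unnecessary, together with a short passage from \eqref{J} to \eqref{K}. Linearizing a recurrence by first exhibiting an invariant is a familiar strategy (see \cite{fm}, for instance), and the use of telescoping sums for the first iterates comes from \cite[Lemma 2.7]{hw}. No result from any of these papers is assumed below.

Section 2 contains the complete proof. Section 3 records some known results that follow from it at once, and Section 4 comments on its scope.

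\section{Proof of the main theorem}

The general solution of \eqref{hh} is the sequence in $\Q(x_0,\ldots,x_{2k},a)$ obtained by taking the initial values and $a$ to be indeterminates. None of its terms is zero, because no subtraction occurs when \eqref{hh} is solved for $x_{n+2k+1}$ or for $x_n$. So in all cases $(x_n)$ is a sequence of non-zero elements of a field, and we shall divide only by products of its terms.

\begin{propn}\label{cons}
The quantity $J_n$ in \eqref{J} does not depend on $n$.
\end{propn}

\begin{proof}
Fix $n$, and put $u_j=x_{n+jk}$ and $v_j=x_{n+1+jk}$. With $n+(j-1)k$ in place of $n$, the recurrence \eqref{hh} reads
\begin{equation}\label{uv}
u_{j-1}v_{j+1}-u_{j+1}v_{j-1}=a(u_j+v_j).
\end{equation}
Write the cases $j=2$ and $j=3$ as
\[
u_3v_1+av_2=u_1v_3-au_2,\qquad u_2v_4-av_3=u_4v_2+au_3.
\]
Multiply these two equations, and move each negative term to the other side:
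\[
u_2u_3\,(v_1v_4+a^2)+u_2v_2\cdot a(u_4+v_4)
=v_2v_3\,(u_1u_4+a^2)+u_3v_3\cdot a(u_1+v_1).
\]
By \eqref{uv} we may replace $a(u_4+v_4)$ with $u_3v_5-u_5v_3$, and $a(u_1+v_1)$ with $u_0v_2-u_2v_0$. Moving the negative terms across again gives
\[
u_2u_3\,(v_0v_3+v_1v_4+v_2v_5+a^2)=v_2v_3\,(u_0u_3+u_1u_4+u_2u_5+a^2),
\]
which says that $J_{n+1}=J_n$.
\end{proof}

Let $J$ denote the common value of the $J_n$.

\begin{cor}\label{linJ}
The relation \eqref{lin} holds with $J$ in place of $K$.
\end{cor}

\begin{proof}
In the same notation, the definitions of $J_n$ and $J_{n+k}$ are
\begin{align*}
J_n\,u_2u_3&=u_0u_3+u_1u_4+u_2u_5+a^2,\\
J_{n+k}\,u_3u_4&=u_1u_4+u_2u_5+u_3u_6+a^2.
\end{align*}
Subtracting and dividing by $u_3$, we get
\begin{equation}\label{diff}
J_{n+k}\,u_4-J_n\,u_2=u_6-u_0,
\end{equation}
and $J_n=J_{n+k}=J$.
\end{proof}

It remains to write $J$ in terms of the initial values.

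\begin{propn}\label{value}
The constant $J$ is equal to the expression $K$ in \eqref{K}.
\end{propn}

\begin{proof}
For $j\in\Z$ put
\[
r_j=\frac{x_{j+2k}}{x_j},\qquad
p_j=\frac{x_{j+k-1}+x_{j+k}}{x_{j-1}x_j},\qquad
q_j=\frac{x_{j-1}+x_j}{x_{j+k-1}x_{j+k}},
\]
and let $A=p_1+\cdots+p_k$ and $B=q_1+\cdots+q_k$. Taking $n=-k$ in \eqref{J} gives
\begin{equation}\label{Jr}
J=\frac{1}{r_{-k}}+\frac{r_k}{r_0}+r_{2k}+\frac{a^2}{x_kx_{2k}}.
\end{equation}
Divide the case $n=j-1$ of \eqref{hh} by $x_{j-1}x_j$, and the case $n=j-k-1$ by $x_{j+k-1}x_{j+k}$. The results are
\[
r_j-r_{j-1}=a\,p_j,\qquad \frac{1}{r_{j-k-1}}-\frac{1}{r_{j-k}}=a\,q_j,
\]
and these telescope to
\begin{equation}\label{tel}
\frac{1}{r_{-k}}=\frac{1}{r_0}+aB,\qquad
r_k=r_0+aA,\qquad
r_{2k}=r_0+aA+a\sum_{j=1}^k p_{j+k}.
\end{equation}
In the last sum we use $r_j=r_{j-1}+ap_j$, followed by $r_{j-1}=r_0+a\sum_{m=1}^{j-1}p_m$:
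\[
p_{j+k}=\frac{r_{j-1}x_{j-1}+r_jx_j}{x_{j+k-1}x_{j+k}}
=\Big(r_0+a\sum_{m=1}^{j-1}p_m\Big)q_j
+\frac{a}{x_{j-1}}\Big(\frac{1}{x_{j+k-1}}+\frac{1}{x_{j+k}}\Big).
\]
Substituting \eqref{tel} into \eqref{Jr} now yields
\begin{align*}
J={}&\Big[1+\frac{1}{r_0}+r_0\Big]+a\Big[(1+r_0)B+\Big(1+\frac{1}{r_0}\Big)A\Big]\\
&+a^2\bigg[\frac{1}{x_kx_{2k}}
+\sum_{j=1}^k\frac{1}{x_{j-1}}\Big(\frac{1}{x_{j+k-1}}+\frac{1}{x_{j+k}}\Big)
+\sum_{\ell=1}^{k-1}\sum_{m=1}^{\ell}q_{\ell+1}\,p_m\bigg].
\end{align*}
Since $r_0=x_{2k}/x_0$, the three brackets are $P^{(0)}$, $P^{(1)}$ and $P^{(2)}$, term for term.
\end{proof}

Corollary \ref{linJ} and Proposition \ref{value} together prove Theorem \ref{main}.

\begin{rem}
The shape of \eqref{J} can be anticipated from \eqref{lin}. After multiplication by $x_{n+3k}$, the left-hand side of \eqref{lin} becomes $G_{n+k}-G_n$, where
\[
G_n=x_nx_{n+3k}+x_{n+k}x_{n+4k}+x_{n+2k}x_{n+5k}-K\,x_{n+2k}x_{n+3k}.
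\]
What we have proved is the integrated form $G_n=-a^2$ of the linear relation.
\end{rem}

\section{Laurent property and other corollaries}

Proposition \ref{value} applies equally to every shift of the sequence, so the value of \eqref{K} is unchanged when $x_0,\ldots,x_{2k}$ are replaced by any $2k+1$ consecutive terms. As in \cite{hw}, the theorem also yields the Laurent property and the original result of \cite{hh}.

\begin{cor}\label{laurent}
Every term of the general solution of \eqref{hh} belongs to the ring $R=\Z[a,x_0^{\pm1},\ldots,x_{2k}^{\pm1}]$. The solution with $a=x_0=\cdots=x_{2k}=1$ consists of integers, and satisfies \eqref{lin} with $K=2k^2+8k+4$.
\end{cor}

\begin{proof}
In computing $x_{-2k},\ldots,x_{4k}$ from \eqref{hh} one divides only by initial values, so these terms lie in $R$. As $K\in R$, the relation \eqref{lin} extends this to all $x_n$, in both directions. When every variable is $1$, we have $P^{(0)}=3$, $P^{(1)}=8k$ and $P^{(2)}=1+2k+4\binom{k}{2}=2k^2+1$.
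\end{proof}

In particular, \eqref{lin} is an identity in $R$. It therefore holds for the sequence obtained by substituting any non-zero initial values into the general solution, even if some of the other terms become zero.

The same proof recovers a relation obtained in \cite{kkmt,hp} for the larger ``Little Pi'' family of \cite{ach}.

\begin{cor}
Let $k$ and $l$ be positive integers, and let $(x_n)_{n\in\Z}$ be a sequence of non-zero elements of a field such that
\[
x_{n+2k+l}\,x_n=x_{n+2k}\,x_{n+l}+a(x_{n+k}+x_{n+k+l})
\]
for all $n$. Then the quantities \eqref{J} satisfy $J_{n+l}=J_n$ and
\[
x_{n+6k}-J_{n+k}\,x_{n+4k}+J_n\,x_{n+2k}-x_n=0.
\]
\end{cor}

\begin{proof}
The equations \eqref{uv} hold with $u_j=x_{n+jk}$ and $v_j=x_{n+l+jk}$, so the proof of Proposition \ref{cons} gives $J_{n+l}=J_n$. The second assertion is \eqref{diff}, which used only the definition of $J_n$.
\end{proof}

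\section{Conclusions}

The linearization of \eqref{hh} rests on four instances of the recurrence, whatever the value of $k$: two are multiplied together, and the other two are substituted into the product. The argument needs no determinant identities, rank conditions or reversing symmetry, and it is valid in any characteristic. It also derives the formula \eqref{K}, which need not be known in advance.

The determinant method of \cite{hw,kkmt,hp} does give something further, namely a second linear relation, which for \eqref{hh} has order three and coefficients of period $2k$. That relation is not part of Theorem \ref{main}, and we have not treated it here.

\end{document}
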